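# Eigenvalue distributions of sparse graph Laplacians: all orders in $1/\sqrt c$ and the crossover to a comb

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Laplacian eigenvalues $E$ of a large Erdős–Rényi graph of mean degree $c$, centered at $c$ and scaled by $\sqrt c$, approach the free convolution of a Gaussian and a semicircle as $c$ grows. Akara-pipattana and Evnin extracted a $1/\sqrt c$ correction to this curve from a saddle point equation. We analyze that equation rigorously, up to the real axis. The result is an expansion to all orders, valid in total variation for $(E-c)^2\le c(\log c-3\log\log c)$. Its first correction contains a term missing from the earlier formula.

At $(E-c)^2=c\log c+O(c)$ the expansion breaks down, and the distribution develops oscillations of period 1. Their profile solves a discrete nonlinear system with a Bessel kernel and interpolates between a flat density and a Dirac comb. These oscillations dominate the error on the whole line: for the two-term approximation it is asymptotic to $C_*/\sqrt{c\log c}$, and further orders do not reduce it.

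## 1 Introduction

Graph Laplacians govern diffusion on networks and are the basic sparse example of symmetric matrices with zero row sums. For dense random matrices of this kind, the limiting eigenvalue distribution was found by Fyodorov [2] and identified in [3] as the free convolution of a Gaussian and a semicircle. The same curve describes Erdős–Rényi graphs of diverging mean degree [4]. When the degree grows as a power of the graph size, it also holds on short scales in the bulk [5].

At fixed mean degree $c$, the distribution is encoded in a nonlinear integral equation. This equation goes back to Bray and Rodgers [6] and was established rigorously in [7, 8]. Akara-pipattana and Evnin [1] obtained it as a Fyodorov–Mirlin saddle point and derived heuristically the first correction at large $c$. They later solved it numerically [9]; see [10] for a review. Peaks in the tails of the distribution, due to vertices of atypical degree, were discussed heuristically by Biroli and Monasson [11].

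For the adjacency matrix, rigorous $1/c$ expansions of the moments appear in [12, 13], and absolute continuity up to a mass $o(1)$ is proved in [14]. For the Laplacian, we know of no earlier error bound on the corrected density, or determination of where it applies. Our aim is to supply both, at all orders, and to find what replaces the expansion where it fails.

Let $\mathbf A$ be the adjacency matrix of a graph on $N$ vertices whose edges are present independently with probability $c/N$, and let $\mathbf D$ be its degree matrix. Denote by $\nu_c$ the $N\to\infty$ eigenvalue distribution of $\mathbf L=\mathbf D-\mathbf A$. We write
$$\epsilon=c^{-1/2},\qquad \ell=\log c,\qquad x=\epsilon(E-c),$$
and let $P_c$ be the distribution of $x$ when $E$ has law $\nu_c$. Finite components of the graph produce atoms, so $P_c$ has no density. We therefore measure errors by the total variation $\|\cdot\|_I$ on a set $I$, which for densities is the $L^1(I)$ norm.

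We prove three results as $c\to\infty$. First (Theorem 1), there are explicit functions $p_k$, with $p_0$ the Fyodorov distribution, such that for every $n$
$$\Big\|P_c-\sum_{k<n}\epsilon^kp_k\,dx\Big\|_{x^2\le\ell-3\log\ell}=O(\epsilon^n).\tag{1.1}$$
Second (Theorem 2), consider the window $x^2=\ell+O(1)$, where $\tau=\pi\sqrt c\,p_0(x)$ is of order 1. There the smooth density is multiplied by a periodic factor $\Pi_\tau(\theta)=1+2\operatorname{Re}\sum_{k\ge1}a_k$. Here $\theta$ is a shifted energy and
$$a_k=\exp\Big\{2\pi ik\theta-2\pi k\tau-2\tau\sum_{j\ge1}\sqrt{k/j}\;J_1\big(4\pi\sqrt{kj}\big)\,a_j\Big\}.\tag{1.2}$$
Third (Theorem 3), on the whole line,
$$\big\|P_c-(p_0+\epsilon p_1)\,dx\big\|_{\mathbb R}\sim\frac{C_*}{\sqrt{c\log c}},\qquad C_*=\frac2\pi\int_0^\infty\! d\tau\int_0^1\! d\theta\,|\Pi_\tau(\theta)-1|.\tag{1.3}$$

The mechanism is as follows. Since degrees are integers, the solution of the integral equation has bumps at all multiples of $2\pi$. The power series sees only the bump at the origin, while the other bumps produce (1.2).

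Two tools are borrowed. The replacement of complex resolvents by real random variables follows Miller and Derrida [15]. The continuity argument in the imaginary part of the spectral parameter is standard in proofs of local laws such as [5].

Below, $C$ and $\kappa$ are positive constants that may change from line to line, and $c$ is large. We write $\tilde O(r)$ for $O(\ell^Cr)$, and call a quantity *negligible* if it is $O(c^{-n})$ for every $n$. All estimates are uniform in the stated ranges.

## 2 The saddle point equation

### 2.1 Resolvents and a real random variable

Let $\lambda=E+i\eta$ with $\eta>0$, and put $z=\epsilon(\lambda-c)$. We use Theorem 2 of [8], with the sign of the operator reversed. It provides a random holomorphic function $g(\lambda)$, with $\operatorname{Im}g>0$ and $|g|\le1/\eta$, that has the following property. If $d$ is Poisson with mean $c$ and $g_j$ are independent copies of $g$, independent of $d$, then
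$$w=d+1-\lambda-\sum_{j\le d}g_j,\qquad \frac1w\overset{\rm law}=g,\qquad S(z):=\int\frac{dP_c(x')}{x'-z}=\sqrt c\;\mathbb E\frac1{w-1}.\tag{2.1}$$
For $t\ge0$ put $\varphi(t)=\mathbb Ee^{-itw}$ and $\psi(t)=\mathbb Ee^{it/w}$. Both are holomorphic in $\lambda$, and $|\varphi(t)|\le e^{-\eta t}$. Averaging over $d$ gives
$$\varphi(t)=\exp\{it(\lambda-1)+c(e^{-it}\psi(t)-1)\},\qquad S=i\sqrt c\int_0^\infty e^{it}\varphi(t)\,dt.\tag{2.2}$$
For $\operatorname{Im}v<0$, termwise integration gives
$$e^{it/v}=1-t\int_0^\infty K(ts)e^{-isv}ds,\qquad K(y)=\frac{J_1(2\sqrt y)}{\sqrt y}=\sum_{j\ge0}\frac{(-y)^j}{j!(j+1)!}.\tag{2.3}$$
The function $K$ and all its derivatives are bounded by 1 on $[0,\infty)$. Together, (2.2) and (2.3) are the saddle point equation of [1], up to complex conjugation.

Now set $W=\operatorname{Re}w+|\operatorname{Im}w|\,\mathcal C$, where $\mathcal C$ is an independent standard Cauchy variable. It has the continuous density $f(y)=\pi^{-1}\mathbb E\operatorname{Im}(w-y)^{-1}$, so that $\operatorname{Im}S=\pi\sqrt c\,f(1)$.

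By the Poisson formula, bounded holomorphic functions on the lower half-plane have the same averages at $W$ and at $w$. Hence $\varphi(t)=\mathbb Ee^{-itW}$ and $\psi(t)=\mathbb Ee^{it/W}$. Equation (2.2) then says that
$$W\overset{\rm law}=1-E+\eta\,\mathcal C+\sum_{y\in\Xi}\Big(1-\frac1y\Big),\tag{2.4}$$
where $\Xi$ is a Poisson process of intensity $cf(y)\,dy$, independent of $\mathcal C$.

### 2.2 The Fyodorov distribution

Let $\gamma$ be the standard Gaussian density. Define the entire function
$$H(\zeta)=i\int_0^\infty e^{i\sigma\zeta-\sigma^2/2}d\sigma,\qquad H'=-1-\zeta H.\tag{2.5}$$
It equals $\int\gamma(v)(v-\zeta)^{-1}dv$ for $\operatorname{Im}\zeta>0$, and $\operatorname{Im}H=\pi\gamma$ on the real axis. On $\operatorname{Im}\zeta\ge-1$ it is bounded, as is each derivative. Integration by parts gives, as $\zeta\to\infty$ in that region,
$$H=-\zeta^{-1}+O(|\zeta|^{-3}),\qquad H'=\zeta^{-2}+O(|\zeta|^{-4}),\qquad H^{(j)}=O(|\zeta|^{-j-1}).\tag{2.6}$$

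By [16], the Stieltjes transform $m_0$ of the free convolution of $\gamma$ and the semicircle extends continuously to $\operatorname{Im}z\ge0$. It satisfies $m_0=H(\omega)$ with $\omega=z+m_0$. The Fyodorov distribution is $p_0=\operatorname{Im}m_0/\pi$.

We need the stability of this equation. Any solution of $\zeta-H(\zeta)=z$ with $\operatorname{Im}\zeta\ge0$ and $\operatorname{Im}z\ge0$ has $\operatorname{Im}\zeta>0$ and $\int\gamma\,|v-\zeta|^{-2}dv\le1$. For two solutions $\zeta,\zeta'$, possibly equal, the strict Cauchy–Schwarz inequality then gives
$$\Big|\int\frac{\gamma(v)\,dv}{(v-\zeta)(v-\zeta')}\Big|<1.$$
Thus $\omega$ is the only solution, $p_0>0$, and $H'(\omega)\ne1$.

Using compactness for bounded $z$ and (2.6) for large $z$, we obtain for $0\le\operatorname{Im}z\le1$
$$|1-H'(\omega)|\ge\kappa,\qquad |\zeta-\omega|\le C|\zeta-H(\zeta)-z|.\tag{2.7}$$
The second bound holds whenever $\operatorname{Im}\zeta\ge-\kappa$ and $|\zeta-H(\zeta)-z|\le\kappa$. In particular $m_0'=H'(\omega)/(1-H'(\omega))$ is bounded, and is $O(|z|^{-2})$ at infinity.

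For real $x\to\pm\infty$, (2.6) gives $m_0=-1/x+O(|x|^{-3})$ and $\operatorname{Im}m_0=\pi\gamma(\operatorname{Re}\omega)+O(x^{-2})\operatorname{Im}m_0$. Therefore
$$p_0(x)\sim\gamma(\operatorname{Re}\omega)\sim e\,\gamma(x),\qquad \tau_c(x):=\pi\sqrt c\,p_0(x)\sim e\sqrt{\pi/2}\;e^{(\ell-x^2)/2}.\tag{2.8}$$

## 3 Estimates up to the real axis

We work in the region $|E-c|\le3\sqrt{c\ell}$, $0<\eta\le\sqrt c$. Put
$$f_0(y)=\min\big(f(y),c^{-1/4}\big)\mathbf 1_{|y|\le\ell\sqrt c},\qquad \Theta=\int f_0\,dy.$$
Sections 3.1 and 3.2 assume that
$$\Theta\ge1/2,\tag{3.1}$$
and section 3.3 shows that this always holds. We write $|t|_\circ$ for the distance from $t$ to $2\pi\mathbb Z$, and $T$ for the first odd multiple of $\pi$ above $\ell^3$.

### 3.1 Damping and truncation

By (2.4),
$$|\varphi(t)|\le e^{-\Lambda(t)},\qquad \Lambda(t)=c\int\big(1-\cos(t-t/y)\big)f_0(y)\,dy.$$
The region $|y|\ge c^{1/4}/8$ has $f_0$-mass at least $1/4$, and $1-1/y$ is close to 1 there. Hence
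$$|\varphi(t)|\le e^{-\kappa ct^2},\qquad 0\le t\le\pi.\tag{3.2}$$
Testing against translates of the Fejér kernel gives, for every interval $J$,
$$\mathbb P(W\in J)\le C\epsilon(|J|+1).\tag{3.3}$$
So for a small fixed $\kappa_0$, the set $\mathcal Y=\{\kappa_0\sqrt c\le|y|\le\ell\sqrt c\}$ has $f_0$-mass at least $3/8$.

Let $t\ge1$ and $\delta\le1$. The points $y\in\mathcal Y$ with $|t-t/y|_\circ\le\delta$ form at most $C(1+\epsilon t)$ intervals, each of length at most $2\delta\ell^2c/t$. Their total $f_0$-mass is at most $1/8$ for the following choices:

- For $t\le\sqrt c$, take $\delta=\kappa\epsilon t/\ell^2$ and use (3.3).
- For $t\ge\sqrt c$, take $\delta=\kappa c^{-1/4}/\ell^2$ and use $f_0\le c^{-1/4}$.

The rest of $\mathcal Y$ contributes at least $\kappa c\delta^2$ to $\Lambda$. Thus
$$\Lambda(t)\ge\kappa\ell^{-4}\min(t^2,\sqrt c)\qquad(t\ge1).\tag{3.4}$$
For $t\le T$ and $y\in\mathcal Y$ we also have $|t/y|\le\ell^4\epsilon/2$. It follows that
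$$\varphi(t)\ \text{is negligible if}\ t\le T,\ |t|_\circ\ge\ell^4\epsilon,\qquad\text{and so}\qquad\int_0^T|\varphi|\,dt=\tilde O(\epsilon).\tag{3.5}$$

The bound (3.4) is not integrable at infinity, so we remove a rare event. Split $\Xi$ into independent processes of intensities $cf_0/2$ and $c(f-f_0/2)$. Let $\mathcal G$ be the event that the first has at least two points. Its complement has probability at most $(1+c)e^{-c/4}$.

Put $\varphi_*(t)=\mathbb E[e^{-itW};\mathcal G]$, with $W$ given by (2.4). If $y$ has density $f_0/\Theta$, then $1/y$ has a density $q\le2\ell^2c^{3/4}\le c$. Two points of the first process, together with the whole second process, give $|\varphi_*|\le|\hat q|^2e^{-\Lambda/2}$, where $\hat q$ is the Fourier transform of $q$. By Plancherel's identity $\int|\hat q|^2\le2\pi c$. With (3.4), this shows that
$$\int_0^T|\varphi-\varphi_*|\,dt+\int_T^\infty|\varphi_*|\,dt\quad\text{is negligible.}\tag{3.6}$$
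Consequently $W$ restricted to $\mathcal G$ has a continuous density $f_*$, with $0\le f_*\le f$ and $f_*=\tilde O(\epsilon)$.

Apply (2.3) to $v=W-i\delta$, average over $\mathcal G$, and let $\delta\downarrow0$. By (3.6) and (2.2), for $0\le t\le T$ the function $\varphi(t)$ equals $e^{\mathcal E(t)}$ up to a negligible relative error, where
$$\mathcal E(t)=it(\lambda-1)+c(e^{-it}-1)-\sqrt c\,te^{-it}U(t),\qquad U(t)=\sqrt c\int_0^TK(ts)\varphi(s)\,ds.\tag{3.7}$$
By (3.5), $U$ and each of its derivatives are $\tilde O(1)$.

### 3.2 Positivity and the size of the bumps

Define
$$\mu=iU(0),\qquad\zeta=z+\mu,\qquad h=\operatorname{Im}H(\zeta),\qquad b_k=\sqrt c\int_{(2k-1)\pi}^{(2k+1)\pi}\varphi\,dt\quad(1\le k<T/2\pi),$$
and set $b_k=0$ for larger $k$. Up to a negligible error, $\operatorname{Im}\mu=\pi\sqrt c\,f_*(0)\ge0$. Expanding (3.7) at the origin gives
$$\varphi(\epsilon\sigma)=e^{i\sigma\zeta-\sigma^2/2}+\tilde O(\epsilon),\qquad0\le\sigma\le\ell.\tag{3.8}$$
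The range $\ell\epsilon\le t\le\pi$ is negligible by (3.2), so
$$\mu=H(\zeta)+i\sum_kb_k+\tilde O(\epsilon).\tag{3.9}$$

To bound $b_k$, we use that $W$ has a probability distribution. Let $\xi$ be a fixed real even Lipschitz function supported in $[-1,1]$, and put $\hat\xi(y)=\int\xi(t)e^{-ity}dt$. For $|y|\le\ell^4$, (3.8) gives
$$\mathbb E\hat\xi(W-y)=2\operatorname{Re}\int_0^1\xi(t)e^{ity}\varphi(t)\,dt=2\epsilon\,\xi(0)\,h+\tilde O(\epsilon^2).\tag{3.10}$$

*An upper bound.* For $\xi=(1-|t|)_+$ we have $(1+y^2)^{-1}\le C[\hat\xi(y)+\hat\xi(y-\pi)]$. Choose a smooth $\chi$ supported in $(-\pi,\pi)$ and equal to 1 on $[-1,1]$. By (3.5), $b_k$ differs negligibly from $\sqrt c\,\mathbb E[e^{-2\pi ikW}\hat\chi(W)]$. Since $|\hat\chi(y)|\le C(1+y^2)^{-1}$, (3.10) yields
$$|b_k|\le Ch+\tilde O(\epsilon).\tag{3.11}$$

*A damping bound.* Choose a nonzero real even smooth $\xi_1$ supported in $[-\frac12,\frac12]$, with $|\hat\xi_1|\le1$. Define $\xi_-$ by $\hat\xi_-(y)=(1-y^2/Y^2)\hat\xi_1(y)^2$. It is smooth, even and supported in $[-1,1]$, and $\hat\xi_-\le\mathbf 1_{[-Y,Y]}$. We fix $Y$ large enough that $\xi_-(0)>0$.

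Suppose $\pi\le t\le T$ and $|t|_\circ\le c^{-1/4}$. Then $1-\cos(t-t/y)\ge\kappa$ for $y\in[t,(1+2Y)t]$. This interval contains $\lfloor t\rfloor$ disjoint intervals of length $2Y$. By (2.4),
$$-\log|\varphi(t)|\ge\kappa\,t\,c\min_{|y|\le\ell^4}\mathbb E\hat\xi_-(W-y).\tag{3.12}$$

If $h\ge\ell^C\epsilon$ with $C$ large enough, then (3.5), (3.10) and (3.12) make $\varphi$ negligible on $[\pi,T]$. Otherwise we use (3.11). In both cases $b_k=\tilde O(\epsilon)$. Inserting this in (3.9) and applying (2.7), we conclude that
$$\sum_k|b_k|=\tilde O(\epsilon),\qquad\mu=m_0(z)+\tilde O(\epsilon).\tag{3.13}$$

### 3.3 From resolvents to eigenvalues

We first remove the assumption (3.1). Under that assumption, (3.13) gives $|\zeta|=O(\sqrt\ell)$. The truncation inequality for characteristic functions and (3.8) then give
$$\mathbb P(|W|>\ell\sqrt c)\le\ell\int_0^{2/\ell}|1-\varphi(\epsilon\sigma)|\,d\sigma=o(1).$$
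Since $f_*\le\min(f,c^{-1/4})$ and $\int f_*=1-o(1)$, we obtain $\Theta=1-o(1)$. Thus $\Theta\ge1/2$ implies $\Theta\ge3/4$.

At $\eta=\sqrt c$ we have $f\le\epsilon/\pi$, and (2.1) gives $|w|\le C\sqrt{c\ell}$ with probability $1-o(1)$. Hence $\Theta\ge3/4$ there. As $\Theta$ is continuous in $\eta$, **(3.1) holds throughout the region.**

We next pass to the real axis, using a standard fact. Let $R\ge1$, and let $F\ge0$ be superharmonic on the rectangle $\Omega_R=\{|\operatorname{Re}v|<2R,\ 0<\operatorname{Im}v<2R\}$. Then
$$\int_{-R}^RF(v+i\delta)\,dv\le C_RF(iR),\qquad0<\delta\le1/2.\tag{3.14}$$
Indeed, take the rectangle $|\operatorname{Re}v|<3R/2$, $\delta<\operatorname{Im}v<3R/2$. Its harmonic measure seen from $iR$ has a density bounded below on $[-R,R]+i\delta$, uniformly in $\delta$.

Define the truncated resolvent
$$\hat S=i\sqrt c\int_0^Te^{it}\varphi(t)\,dt.$$
It is bounded and holomorphic in $\lambda$, so $\hat p(x)=\lim_{\eta\downarrow0}\operatorname{Im}\hat S/\pi$ exists almost everywhere.

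Since $f(1)\ge f_*(1)$, (3.6) shows that the harmonic function $\operatorname{Im}(S-\hat S)$ becomes nonnegative after adding a negligible constant. At $\eta=1$ it is itself negligible, because $|\varphi|\le e^{-t}$. Apply (3.14) with $R=1$ around each real $E$ with $|x|\le2\sqrt\ell$, and let $\delta\downarrow0$. Stieltjes inversion shows that
$$\|P_c-\hat p\,dx\|_{|x|\le2\sqrt\ell}\quad\text{is negligible.}\tag{3.15}$$
In particular, the singular part of $P_c$ has negligible mass in this range. It remains to compute $\hat S$ uniformly in $\eta$.

## 4 The large $c$ expansion

### 4.1 The bump at the origin

Write $u=i\sigma$ and $\mu_1=\mu$. For $j\ge1$ put
$$\mu_{j+1}=\frac i{j!}\int_0^\ell u^j\varphi(\epsilon\sigma)\,d\sigma.$$
Suppose in this subsection that $\varphi$ is negligible on $[\pi,T]$. Expanding $K$ in (3.7), we find, to any fixed order in $\epsilon$ and for $\sigma\le\ell$, that $\mathcal E(\epsilon\sigma)=u\zeta+u^2/2+V$, where
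$$V=-\epsilon u+\frac{e^{-\epsilon u}-1+\epsilon u-\epsilon^2u^2/2}{\epsilon^2}+(e^{-\epsilon u}-1)\mu_1u+e^{-\epsilon u}\sum_{j\ge2}\epsilon^{2j-2}\frac{\mu_ju^j}{j!}.\tag{4.1}$$
This is a series in $\epsilon$ without a constant term. Its coefficients are real polynomials in $u$ and the $\mu_j$.

Let $\langle\cdot\rangle$ be the linear map $\langle u^j\rangle=H^{(j)}(z+\mu_1)$, which is integration against $ie^{u\zeta+u^2/2}d\sigma$. Then the equations
$$\mu_{j+1}=\frac1{j!}\langle u^je^V\rangle\quad(j\ge0),\qquad\hat S=\langle e^{\epsilon u+V}\rangle\tag{4.2}$$
hold with error $\tilde O(\epsilon^n)$ when the exponentials are truncated before order $\epsilon^n$.

Regarded as formal identities, (4.2) have a unique solution with $\mu_1=m_0+O(\epsilon)$. At each order, the equation with $j=0$ determines the next coefficient of $\mu_1$ after division by $1-H'(\omega)$. The remaining equations are then explicit. Denote the resulting series for $\hat S$ by $\sum_k\epsilon^km_k(z)$, and put $p_k=\operatorname{Im}m_k/\pi$ on the real axis.

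The same recursion controls the true quantities. By (3.8) and (3.13), each $\mu_j$ agrees with its formal series up to $\tilde O(\epsilon)$. Suppose they agree up to $\tilde O(\epsilon^r)$. Since $V$ starts at order $\epsilon$, the equation with $j=0$ fixes $\mu_1-H(z+\mu_1)$ up to $\tilde O(\epsilon^{r+1})$. By (2.7) it fixes $\mu_1$ to the same accuracy, and the other equations do so for the other $\mu_j$. By induction,
$$\hat S=\sum_{k<n}\epsilon^km_k(z)+\tilde O(\epsilon^n)\qquad\text{if }\varphi\text{ is negligible on }[\pi,T].\tag{4.3}$$

By (2.5), each $m_k$ is a real polynomial in $\omega$, $m_0$ and $(2+\omega m_0)^{-1}=(1-H'(\omega))^{-1}$. On the real axis $\operatorname{Im}\omega=\operatorname{Im}m_0=\pi p_0$. Hence
$$|p_k(x)|\le C_k(1+|x|)^{C_k}p_0(x),\tag{4.4}$$
and every $p_k$ is integrable.

At first order $V=-\epsilon(u+\mu_1u^2+u^3/6)$. With all derivatives of $H$ evaluated at $\omega$, this gives
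$$m_1=-\frac{(H')^2+m_0H''+H'''/6}{1-H'}=-\frac d{dz}\Big[m_0H'+\frac{H''}6\Big].\tag{4.5}$$
The last form shows that $\int p_1\,dx=0$.

The correction in [1] amounts to (4.5) without the term $(H')^2$. Equation (4.8) of [1] shifts the spectral parameter by 1 also inside the saddle point solution. It thereby computes $\mathbb Eg(\lambda+1)$ in place of the resolvent in (2.1).

The third moment gives an independent check:
$$N^{-1}\mathbb E\operatorname{Tr}(\mathbf L-c)^3\to\mathbb E(d-c)^3+3\,\mathbb E[d(d-c)]=4c.$$
This matches $m_1\sim-4z^{-4}$. Omitting $(H')^2$ would give $-3z^{-4}$.

### 4.2 The bumps away from the origin

We now drop the assumption made in section 4.1. For $|\sigma|\le\ell^C$, Taylor expansion of (3.7) gives
$$\mathcal E(2\pi k+\epsilon\sigma)=Q_k(\sigma)+\epsilon\mathcal P_k(\sigma)+\tilde O(\epsilon^2),\qquad Q_k=\mathcal E(2\pi k)+i\alpha_k\sigma-\frac{\sigma^2}2.$$
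Here $\alpha_k=z+i(te^{-it}U)'|_{t=2\pi k}=\tilde O(1)$, and $\mathcal P_k$ is a cubic polynomial with $\tilde O(1)$ coefficients.

The maximum of $|e^{Q_k}|$ is attained at $\sigma=-\operatorname{Im}\alpha_k$. There it equals $(1+o(1))|\varphi|$, so it is at most 2. We can therefore extend Gaussian integrals to the whole line with negligible error. The basic one is
$$\hat b_k=\int e^{Q_k}d\sigma=\sqrt{2\pi}\,e^{\mathcal E(2\pi k)-\alpha_k^2/2},\qquad|\hat b_k|=2\pi\gamma(\operatorname{Re}\alpha_k)\max_\sigma|e^{Q_k}|.\tag{4.6}$$

Each moment of $e^{Q_k}$ is $\hat b_k$ times a polynomial in $\alpha_k$. Thus $b_k=\hat b_k(1+\tilde O(\epsilon))+\tilde O(\epsilon^2)$, and (3.13) gives $b_k=\hat b_k+\tilde O(\epsilon^2)$. In the same way, if $\phi,\phi',\phi''=\tilde O(1)$, then
$$\sqrt c\int_{(2k-1)\pi}^{(2k+1)\pi}\phi\,\varphi\,dt=\phi(2\pi k)\,b_k+\tilde O(\epsilon^2).\tag{4.7}$$

Apply this to the definition of $U$, using (3.8) at the origin. For $0\le t\le T$,
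$$U(t)=-i\mu+\frac{\epsilon t}2H'(\omega)+\sum_j\big(K(2\pi jt)-1\big)b_j+\tilde O(\epsilon^2),\qquad U'(t)=\tilde O(\epsilon).\tag{4.8}$$
It follows that
$$\alpha_k=\omega-2\pi ik\,m_0+\tilde O(\epsilon).\tag{4.9}$$
It also follows that $U(\epsilon\sigma)=-i\mu+\tilde O(\epsilon^2)$ for $\sigma\le\ell$, which sharpens (3.8) to
$$\varphi(\epsilon\sigma)=e^{u\zeta+u^2/2}\big[1-\epsilon(u+\mu u^2+u^3/6)\big]+\tilde O(\epsilon^2).\tag{4.10}$$
Integrate (4.10) and linearize around $\omega$. Since (4.7) gives $\hat S=\mu+\epsilon H'(\omega)+\tilde O(\epsilon^2)$, we obtain
$$\begin{aligned}\mu&=m_0+\frac{i\sum_kb_k-\epsilon(H'+m_0H''+H'''/6)}{1-H'}+\tilde O(\epsilon^2),\\ \hat S&=m_0+\epsilon m_1+\frac{i\sum_kb_k}{1-H'}+\tilde O(\epsilon^2).\end{aligned}\tag{4.11}$$

### 4.3 Range of validity

Fix $\tau_0>0$ and $R\ge1$. Suppose that $\tau_c=\tau_c(x)\ge\tau_0$ and $\eta\le2R$. We claim that, for $c$ large and with $\kappa$ independent of $\tau_0$ and $R$,
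$$|\varphi(t)|\le e^{-\kappa\tau_ct}\quad\text{for }\pi\le t\le T,\ |t|_\circ\le c^{-1/4},\qquad|b_k|\le3\pi p_0(x)e^{-\kappa\tau_ck}+\tilde O(\epsilon^2).\tag{4.12}$$

By (3.13), $\sqrt c\,h=\tau_c+\tilde O(1)$. If $\tau_c\ge\ell^{C_1}$ with $C_1$ large enough, the first bound follows from (3.10) and (3.12), and the $b_k$ are negligible.

Suppose instead that $\tau_0\le\tau_c\le\ell^{C_1}$. Then $x^2\sim\ell$ by (2.8). The imaginary parts of $\zeta$, $\mu$, $m_0$ and each $H^{(j)}(\zeta)$ are $\tilde O(\epsilon)$. Since $\xi_-$ is smooth and even, (4.10) improves (3.10) to
$$\begin{aligned}\mathbb E\hat\xi_-(W-y)&=2\epsilon\,\xi_-(0)\operatorname{Im}\Big[H+\epsilon\big((y-1)H'-\mu H''-H'''/6\big)\Big](\zeta)+\tilde O(\epsilon^3)\\&=2\epsilon\,\xi_-(0)\,h+\tilde O(\epsilon^3).\end{aligned}$$
By (2.6), $\operatorname{Re}H'>0$ at large real arguments. Also $\operatorname{Im}\zeta\ge0$ up to a negligible error. Hence, using (2.8),
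$$h=\pi\gamma(\operatorname{Re}\zeta)+\operatorname{Im}\zeta\,\operatorname{Re}H'(\operatorname{Re}\zeta)+\tilde O(\epsilon^2)\ge(1-o(1))\,\epsilon\tau_c.$$
Now (3.12) gives the first bound in (4.12). By (4.9), $\operatorname{Re}\alpha_k=\operatorname{Re}\omega(x)+\tilde O(\epsilon)$, so (4.6) and (2.8) give the second.

Combining (4.11) and (4.12), with $C$ depending on $\tau_0$,
$$|\hat p-p_0-\epsilon p_1|\le Cp_0\,e^{-\kappa\tau_c}+\tilde O(\epsilon^2)\qquad\text{wherever }\tau_c\ge\tau_0.\tag{4.13}$$

**Theorem 1.** *With $p_k$ defined by (4.1) and (4.2), the estimate (1.1) holds for every $n\ge1$.*

*Proof.* If $x^2\le\ell-3\log\ell$, then $\tau_c\ge\kappa\ell^{3/2}$ by (2.8) and the positivity of $p_0$. By (4.12) and (3.5), $\varphi$ is negligible on $[\pi,T]$ for $\eta\le2$. Apply (4.3) with $n+1$ in place of $n$, and let $\eta\downarrow0$. The remainder integrates to $\tilde O(\epsilon^{n+1})$, and the last term has norm $O(\epsilon^n)$ by (4.4). Equation (3.15) completes the proof. ∎

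## 5 The crossover to a comb

### 5.1 A discrete saddle point equation

Fix $\tau>0$. Choose energies $E_c$ such that $x_c=\epsilon(E_c-c)$ satisfies $\tau_c(x_c)\to\tau$. By (2.8), such energies exist on both sides of $c$. Put
$$\theta_c=E_c+\sqrt c\,\operatorname{Re}m_0(x_c),\qquad\lambda=E_c+v,\qquad\theta=v+\theta_c-\lfloor\theta_c\rfloor,\qquad a_k^{(c)}(\theta)=\frac{\sqrt c\,b_k}{2\tau}.$$
The functions $a_k^{(c)}$ are holomorphic in $\theta$. In this section, $o(1)$ is uniform for $\theta$ in each fixed rectangle $\Omega_R$, and $\|a\|=\sum_k|a_k|$.

By (4.12),
$$|a_k^{(c)}|\le2e^{-\kappa\tau k}+\tilde O(\epsilon),\qquad\|a^{(c)}\|\le B,\tag{5.1}$$
where $B$ depends on $\tau$ but not on $R$. Recall that only $\tilde O(1)$ coordinates of $a^{(c)}$ are nonzero.

Since $|x_c|\to\infty$, we have $m_0\to0$, $m_0\omega\to-1$ and $H^{(j)}(\omega)\to0$. For fixed $k$, equations (4.6), (4.9) and (2.8) therefore give
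$$\hat b_k=(1+o(1))\,2\tau\epsilon\;e^{2\pi ikm_0\omega+2\pi^2k^2m_0^2}\,e^{\mathcal E(2\pi k)},\qquad\text{so}\qquad a_k^{(c)}=e^{\mathcal E(2\pi k)}+o(1).$$
Equations (4.8) and (4.11) give
$$\sqrt c\,U(2\pi k)=-i\sqrt c\,m_0(z)+2\tau\sum_jK(4\pi^2kj)\,a_j^{(c)}+o(1).$$
Moreover $\lambda+\sqrt c\,m_0(z)=\theta_c+v+i\tau+o(1)$, because $m_0'\to0$.

Insert these relations into $\mathcal E(2\pi k)=2\pi ik(\lambda-1)-2\pi k\sqrt c\,U(2\pi k)$. Let $\Phi_\theta(a)_k$ denote the right-hand side of (1.2). We obtain $a_k^{(c)}=\Phi_\theta(a^{(c)})_k+o(1)$ for each fixed $k$.

Since $|J_1|\le1$, on the ball $\|a\|\le B$ we have
$$|\Phi_\theta(a)_k|+|\partial_{a_j}\Phi_\theta(a)_k|\le(1+2\tau\sqrt k)\,e^{-2\pi k(\operatorname{Im}\theta+\tau)+2\tau B\sqrt k}\le Ce^{-2\pi k\operatorname{Im}\theta-\pi k\tau}.\tag{5.2}$$
The tails in (5.1) and (5.2) are uniformly summable, so
$$\|a^{(c)}-\Phi_\theta(a^{(c)})\|=o(1).\tag{5.3}$$

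For large $\operatorname{Im}\theta$, (5.2) makes $\Phi_\theta$ a contraction of the ball. We call its fixed point the *small solution* of (1.2).

By (5.1) and Montel's theorem, a subsequence of $a^{(c)}$ converges locally uniformly on the upper half-plane. The limit $a(\theta)$ is holomorphic, satisfies $\|a\|\le B$, and solves (1.2) by (5.3). It is therefore the unique analytic continuation of the small solution. In particular it has period 1 and depends only on $\tau$. By Fatou's theorem, we may define almost everywhere
$$\Pi_\tau(\theta)=1+2\operatorname{Re}\sum_ka_k(\theta+i0).\tag{5.4}$$

### 5.2 Convergence on the real axis

Convergence inside the half-plane gives only weak convergence of the densities. To reach total variation, we show that the linearization of (1.2) cannot be nearly singular on a large part of the real axis.

Put $\delta a=a^{(c)}-a$. By (5.3),
$$\delta a=M\,\delta a+r,\qquad\|r\|=o(1),\qquad M_{kj}=\int_0^1\partial_{a_j}\Phi_\theta(a+s\,\delta a)_k\,ds.$$
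The matrix $M$ is holomorphic in $\theta$, and its entries obey (5.2).

Let $\mathsf P$ project onto the first $n$ coordinates. Choose $n$, independently of $c$ and $R$, so that $(1-\mathsf P)M$ has operator norm at most $1/2$. With $Z=(1-(1-\mathsf P)M)^{-1}$ and $y=\mathsf PM\,\delta a$, we have
$$\delta a=Z(y+r),\qquad(1-X)y=\mathsf PMZr,\qquad X=\mathsf PMZ\mathsf P.$$
Here $X$ is a bounded holomorphic $n\times n$ matrix. Writing $\mathcal D=\det(1-X)$, Cramer's rule gives
$$|\mathcal D|\,\|\delta a\|\le C\|r\|=o(1).\tag{5.5}$$

We have $|\mathcal D|\le C$. By (5.2), $|\mathcal D(iR)|\ge1/2$ once $R$ is large. Apply (3.14) to the nonnegative superharmonic function $\log(C/|\mathcal D|)$. It shows that, for small $\rho$, the set of $\theta\in[-R,R]$ with $|\mathcal D(\theta+i\delta)|<\rho$ has measure at most $C_R/\log(1/\rho)$, uniformly in $c$ and $\delta\le1/2$.

On that set $\|\delta a\|\le2B$. Off it, (5.5) gives $\|\delta a\|\le o(1)/\rho$. Letting $c\to\infty$ and then $\rho\to0$,
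$$\sup_{0<\delta\le1/2}\int_{-R}^R\|\delta a(\theta+i\delta)\|\,d\theta\longrightarrow0.\tag{5.6}$$

Finally, $\epsilon p_1=\tilde O(\epsilon^2)$ in this window by (4.4). Hence (4.11) gives
$$\frac{\pi\sqrt c}\tau\,\hat p=1+2\operatorname{Re}\sum_ka_k^{(c)}(\theta+i0)+o(1).$$
Together with (5.6) and (3.15), this proves the following.

**Theorem 2.** *For every $\tau>0$, the small solution of (1.2) extends to a bounded holomorphic function on $\operatorname{Im}\theta>0$ with values in the summable sequences. Define $\Pi_\tau$ by (5.4). If $\tau_c(x_c)\to\tau$, then for every $R$*
$$\Big\|\frac{\pi c}\tau\,\nu_c(E_c+dv)-\Pi_\tau(\theta_c+v)\,dv\Big\|_{|v|\le R}\longrightarrow0.$$

The profile is nonnegative, being a limit of positive measures. Its Fourier series is obtained by solving (1.2) recursively in powers of $e^{2\pi i\theta}$:
$$\Pi_\tau(\theta)=1+2e^{-2\pi\tau}\cos2\pi\theta+2e^{-4\pi\tau}\big(1-2\tau J_1(4\pi)\big)\cos4\pi\theta+\cdots.\tag{5.7}$$
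Thus $\Pi_\tau$ has mean 1 and is never constant, so the smooth approximation fails at every finite $\tau$.

As $\tau\to\infty$, the profile becomes flat, since $|a_k|\le2e^{-\kappa\tau k}$. As $\tau\to0$, the first Fourier coefficient of the probability measure $\Pi_\tau d\theta$ on $\mathbb R/\mathbb Z$ tends to 1. The profile therefore converges weakly to the Dirac comb on the integers.

### 5.3 The total error

Put $\Delta(\tau)=\int_0^1|\Pi_\tau-1|\,d\theta$. By the preceding remarks, $e^{-2\pi\tau}\le\Delta(\tau)\le2$, and $\Delta$ decays exponentially at infinity. The constant $C_*=\frac2\pi\int_0^\infty\Delta\,d\tau$ therefore satisfies $\pi^{-2}\le C_*<\infty$.

**Theorem 3.** *The asymptotic relation (1.3) holds. It is unchanged if any finite number of terms $\epsilon^kp_k$ with $k\ge2$ is added to the approximation.*

*Proof.* Regard $\varrho=P_c-(p_0+\epsilon p_1)\,dx$ as a measure in the variable $E$. Its total mass is zero. Put
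$$s(E)=e\sqrt{\pi/2}\;e^{(\ell-x^2)/2},\qquad I=\{E:s(E)\ge\tau_0\}.$$
By (2.8), $s$ is comparable to $\tau_c$ everywhere, and asymptotic to it as $|x|\to\infty$.

For fixed $s$, on either side of $c$, Theorem 2 gives
$$c\,|\varrho|([E,E+1])\to\frac{s\,\Delta(s)}\pi,\qquad c\,\varrho([E,E+1])\to0.$$
Throughout $I$, (4.13) and (3.15) give
$$c\,|\varrho|([E,E+1])\le Cse^{-\kappa s}+\tilde O(\epsilon).$$

Integrate these interval masses over $E\in I$. This reproduces $|\varrho|(I)$ and $\varrho(I)$ up to boundary terms $O(1/c)$. The part $s>\ell^2$ and the remainder in the last bound contribute $\tilde O(1/c)$. On the rest, $|x|\sim\sqrt\ell$ uniformly and $|dE|=\sqrt c\,ds/(s|x|)$. Dominated convergence, summed over the two sides, yields
$$\sqrt{c\ell}\,|\varrho|(I)\to\frac2\pi\int_{\tau_0}^\infty\Delta(s)\,ds,\qquad\sqrt{c\ell}\,\varrho(I)\to0.$$

Outside $I$, we use the positivity of $P_c$ and the identity $\varrho(I^c)=-\varrho(I)$. With (2.8) and (4.4),
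$$|\varrho|(I^c)\le\varrho(I^c)+2\int_{I^c}(p_0+\epsilon|p_1|)\,dx\le\frac{C\tau_0+o(1)}{\sqrt{c\ell}},$$
where $C$ does not depend on $\tau_0$. Letting $\tau_0\to0$ proves (1.3). Further terms change the norm by $O(1/c)$, by (4.4). ∎

## 6 Outlook

The saddle point equation for the ordinary graph Laplacian determines an expansion to all orders, together with the place where that expansion fails. On the whole line, exactly one correction is useful. By Theorem 3, the Fyodorov distribution alone has total variation error asymptotic to $\|p_1\|_{L^1}/\sqrt c$. The correction (4.5) lowers this to $C_*/\sqrt{c\log c}$, and the remaining error comes from the oscillations in the window $(E-c)^2=c\log c+O(c)$.

Several questions remain open. We have expressed $C_*$ through the solution of (1.2) but have not evaluated it. We have not described the shape of the individual teeth of the comb when $x^2-\log c\to+\infty$. The normalized Laplacian, also studied in [1], is not treated here. Finally, our results concern only the eigenvalue distribution, and it would be interesting to relate the appearance of the comb to the localization of eigenvectors.
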